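# Nonlinear growth of modulational instability in nonlocal Kerr media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow modulational instability (MI) of plane waves in nonlocal Kerr media through its nonlinear stage, for localized perturbations of any size and for all propagation distances. For a smooth response function we prove that MI never ends in collapse, in any dimension and for either sign of the nonlinearity. In a strongly nonlocal focusing medium the nonlinear growth exponent is at most a fixed multiple of the maximal linear gain, and generically it is at least that gain. For a defocusing medium with two transverse dimensions and a nonnegative response that is positive at the origin we find the exponent exactly. No finite-energy perturbation outgrows the maximal linear gain, and generic perturbations attain it.

## I. Introduction

A uniform wave in a nonlinear medium may amplify its own sidebands and break into filaments. This modulational instability (MI) is familiar from water waves [1] and optics [2]. It also occurs in media whose response extends over a finite distance, such as liquid crystals [3] and Rydberg gases [4].

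We consider the nonlocal nonlinear Schrödinger equation in $d$ transverse dimensions,

$$
i\partial_z\psi+\tfrac12\Delta\psi+s\psi\int\sigma^{-d}R\Big(\frac{x-x'}{\sigma}\Big)|\psi(x',z)|^2dx'=0 . \tag{1}
$$

Here $s=1$ ($s=-1$) for a focusing (defocusing) medium, and $\sigma$ is the degree of nonlocality. The profile $R$ is real, even and twice continuously differentiable, with

$$
\int R\,dx=1,\qquad |\partial^\alpha R(x)|\le C(1+|x|)^{-p}\quad(|\alpha|\le2) \tag{2}
$$

for some $p>d+1$. By Galilean invariance it suffices to perturb the plane wave at normal incidence,

$$
\psi=\sqrt{\rho_0}\,e^{is\rho_0z}\,[1+a(x,z)].
$$

Krolikowski, Bang, Rasmussen and Wyller [5] linearized Eq. (1) for $d=1$. Their formula, which holds in any dimension, gives the maximal gain

$$
g=\max_k\,\mathrm{Re}\sqrt{k^2\big[s\rho_0\widehat R(\sigma k)-k^2/4\big]},\qquad \widehat R(k)=\int R\,e^{ik\cdot x}dx . \tag{3}
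$$

They concluded that nonlocality weakens focusing MI but cannot eliminate it, and that some profiles produce MI in defocusing media. The gain bands were analyzed further in Ref. [6].

Equation (3) applies only while $a$ is small, and the standard proofs of nonlinear instability [7] also stop when $a$ ceases to be small. For the local equation in one dimension, long-distance asymptotics [8] and global existence [9] are known. For Eq. (1), nonlocality arrests the collapse of beams of finite power [10], but the argument uses power conservation, and a plane wave offers the filaments an unlimited supply. De Laire [11] proved global existence on a background for defocusing kernels that are nonnegative or, under further conditions, positive definite. His growth estimates are not tied to $g$. For smooth attractive kernels in three dimensions, Deckert et al. [12] expected the instability to cause an implosion in finite time.

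Here we study the nonlinear growth exponent

$$
\Gamma=\limsup_{z\to\infty}z^{-1}\ln\|a(z)\| ,
$$

where $\|\cdot\|$ is the $L^2$ norm. We call a property *generic* if it holds on a countable intersection of open dense sets of initial data. We prove three results.

**(A)** *For any $d$, $s$, $\rho_0$ and $\sigma$, every $a(0)\in L^2$ generates a unique global solution. If $\rho_0\sigma^2\ge1$, then*

$$
\|a(z)\|\le C\sigma\sqrt{\rho_0}\,\exp\!\big(C\sqrt{\rho_0}\,z/\sigma\big)\,\|a(0)\| , \tag{4}
$$

*where $C$ depends only on $R$ and $d$. If in addition $s=1$, then $\Gamma\le C'g$, with $C'$ depending only on $R$ and $d$.*

**(B)** *For any $d$, $s$, $\rho_0$ and $\sigma$, we have $\Gamma\ge g$ for generic data, both in $L^2$ and in $H^1$.*

**(C)** *Let $d=2$, $s=-1$, $R\ge0$ and $R(0)>0$. Then $\Gamma\le g$ for every $a(0)\in H^1$, and hence $\Gamma=g$ generically. For $d=2$, either sign and any profile obeying (2), the bound $\Gamma\le g$ holds for every $H^1$ solution whose power per unit square stays uniformly bounded.*

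Several tools are borrowed. Removing the incident wave from the region where the potential is strong is the device of Enss and Simon [13] for bounding cross sections. The phase is constructed by the usual WKB method [14]. The energy bound in Sec. IV is a form of Ruelle's superstability [15], which Lewin and Nam [16] applied to ground states of this equation. Spatially weighted estimates have long been used for infinite particle systems [17].

## II. General theory

### A. Scaling and the linear problem

We measure $x$ in units of $\sigma$ and put $t=\sqrt{\rho_0}\,z/\sigma$ and $h=1/(\sigma\sqrt{\rho_0})$. Then $u=1+a$ satisfies

$$
ih\partial_tu+\tfrac12h^2\Delta u+Vu=0,\qquad V=sR*\eta,\qquad \eta=|u|^2-1 . \tag{5}
$$

Equivalently,

$$
ih\partial_ta+\tfrac12h^2\Delta a+2sR*\mathrm{Re}\,a=-\mathcal N(a),\qquad \mathcal N(a)=sR*|a|^2+Va . \tag{6}
$$

If $\mathcal N$ is dropped, the Fourier transforms of $\mathrm{Re}\,a$ and $\mathrm{Im}\,a$ evolve with the matrix

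$$
\mathcal A=\begin{pmatrix}0&hk^2/2\\ 2s\widehat R/h-hk^2/2&0\end{pmatrix},\qquad \mathcal A^2=\lambda^2I,\qquad \lambda^2=k^2\big(s\widehat R-h^2k^2/4\big).
$$

The scaled gain is $g_h=\max_k\mathrm{Re}\,\lambda=g\sigma/\sqrt{\rho_0}$. We have $e^{t\mathcal A}=\cosh(\lambda t)I+\lambda^{-1}\sinh(\lambda t)\mathcal A$. For large $k$, $\lambda$ is imaginary and $\mathcal A/\lambda$ is bounded. The linear propagator therefore has $L^2$ norm at most

$$
C_h(1+t)e^{g_ht}. \tag{7}
$$

By (2), the $H^2$ and $W^{2,\infty}$ norms of $V$ are at most $C(\|a\|+\|a\|^2)$. Thus $a\mapsto V(1+a)$ is locally Lipschitz on $H^m$ for $m=0,1,2$, and grows at most linearly in $\|a\|_{H^m}$ when $\|a\|$ is bounded. Picard iteration gives a unique solution that depends continuously on the data. It exists, and keeps its $H^m$ regularity, as long as $\|a\|$ stays bounded. We may therefore derive estimates for $H^2$ solutions and extend them by approximation.

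The direct estimate $d\|a\|/dt\le C_h(\|a\|+\|a\|^2)$ allows blow-up. We improve it by using the fact that even a very strong potential can disturb the background by only a bounded amount per unit volume.

### B. A nonlinear growth bound

In this subsection constants depend only on $R$, $d$ and an upper bound for $h$.

Let $Q_j$ be the unit cube centered at $j\in\mathbb Z^d$, and measure distances between indices in the maximum norm. Define

$$
[F]_j=\max_{|\alpha|\le2}\sup_{Q_j}|\partial^\alpha F|,\qquad \mu_j=\|a\|_{L^2(Q_j)},\qquad r_j=\max_{|\alpha|\le2}\sup_{x\in Q_j,\,y\in Q_0}|\partial^\alpha R(x-y)| .
$$

By (2), $\sum_j(1+|j|)r_j<\infty$.

We use a weight $w=e^{-|x-x_0|/L}$ with $1\le L\le\infty$, and write $w_j=w(j)$. We set

$$
f_j=\sum_{|i-j|>L}r_{j-i}(2\mu_i+\mu_i^2),\qquad Y=L^{-2}\!\int w|\nabla a|^2dx+\sum_jw_jf_j^2 .
$$

For $L=\infty$ we have $w=1$ and $Y=0$. We will prove that

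$$
\int w|a(t)|^2dx\le Ch^{-2}e^{Bt}\Big[\int w|a(0)|^2dx+\int_0^tY\,dt'\Big] \tag{8}
$$

throughout the interval of existence, with constants $C$ and $B>0$.

To keep $B$ independent of $h$, we measure the distance from the plane wave by

$$
D^2=\inf_S\Big\{\int w\,|u-e^{iS/h}|^2dx+\sum_jw_j[S]_j^2\Big\},
$$

where $S$ runs over real $C^2$ functions. Choosing $S=0$, and using $|e^{iS/h}-1|\le|S|/h$, we find

$$
D^2\le\int w|a|^2dx\le Ch^{-2}D^2 . \tag{9}
$$

Consider an interval $[0,\tau]$ with $\tau\le1$, and put

$$
M=\sup_{[0,\tau]}D^2,\qquad X=D(0)^2+\tau M+\int_0^\tau Y\,dt .
$$

We show in four steps that $M\le CX$.

*(i) Size of the potential.* For any $S$, let $\nu_i=\|u-e^{iS/h}\|_{L^2(Q_i)}$. The integral $\int_{Q_i}|\eta|$ is bounded both by $2\nu_i+\nu_i^2$ and by $2\mu_i+\mu_i^2$. Hence $[V]_j\le p_j+q_j+f_j$, where

$$
p_j=2\sum_{|i-j|\le L}r_{j-i}\nu_i,\qquad q_j=\sum_{|i-j|\le L}r_{j-i}\nu_i^2 .
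$$

Since $w_j\le Cw_i$ for $|i-j|\le L$, we have $\sum_jw_j(p_j^2+q_j)\le C\sum_iw_i\nu_i^2$.

Let $\Phi(v)=v^2$ for $0\le v\le1$ and $\Phi(v)=2v-1$ for $v\ge1$. This function is convex and increasing, and it satisfies

$$
\min(v,1)^2\le\Phi(v)\le\min(v^2,2v),\qquad \Phi(v+v')\le2\Phi(v)+2\Phi(v') .
$$

Taking the infimum over $S$, we obtain $\sum_jw_j\Phi([V]_j)\le C(D^2+Y)$ at each time.

Choose $S_0$ that realizes $D(0)^2$ within a factor of two, and set

$$
v_j=[S_0]_j+\int_0^\tau[V]_j\,dt .
$$

Because $\tau\le1$ and $\Phi(0)=0$, Jensen's inequality gives $\Phi(\int_0^\tau[V]_j\,dt)\le\int_0^\tau\Phi([V]_j)\,dt$. Therefore

$$
\sum_jw_j\min(v_j,1)^2\le CX . \tag{10}
$$

*(ii) Removal of the strongly disturbed cubes.* Fix a small $\delta\in(0,1)$ depending only on $d$, and call $Q_j$ *bad* if $v_j>\delta$. Let $\Omega$ be the union of the cubes within distance 3 of a bad cube. By (10), $\int_\Omega w\,dx\le CX$.

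Take a smooth nonnegative partition of unity $\sum_j\zeta(x-j)=1$, with $\zeta$ supported in $(-1,1)^d$. For $m=1,2$, let $\chi_m$ be the part of this sum in which $j$ has distance greater than $m$ from every bad cube. Then $\chi_1$ vanishes on bad cubes, $\chi_1=1$ on the support of $\chi_2$, and $\chi_2=1$ outside $\Omega$. In particular,

$$
[\chi_1S_0]_j+\int_0^\tau[\chi_1V]_j\,dt\le C\min(v_j,\delta). \tag{11}
$$

*(iii) The phase.* We solve

$$
\partial_tS+\tfrac12|\nabla S|^2=\chi_1V,\qquad S(0)=\chi_1S_0,
$$

along the rays $\ddot y=\nabla(\chi_1V)(y,t)$, with $y(0)=x$ and $\dot y(0)=\nabla(\chi_1S_0)(x)$.

For $x\in Q_j$ put $\kappa_j=\sum_{|i-j|\le2}\min(v_i,\delta)\le C\delta$. As long as $|y-x|\le1$, Eq. (11) gives $|\dot y|\le C\kappa_j$. For small $\delta$ the ray thus stays within distance $1/2$ of $x$.

The Jacobian $J=\partial y/\partial x$ obeys $\ddot J=\nabla^2(\chi_1V)J$, with $J(0)=I$ and $\dot J(0)=\nabla^2(\chi_1S_0)$. Gronwall's inequality and (11) yield $|J-I|+|\dot J|\le C\kappa_j\le1/2$. Hence $x\mapsto y$ is a diffeomorphism of $\mathbb R^d$, and $S$ exists on $[0,\tau]$.

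Along a ray, $dS/dt=|\dot y|^2/2+\chi_1V$, $\nabla S=\dot y$ and $\nabla^2S=\dot JJ^{-1}$. Thus $[S(t)]_j\le C\sum_{|i-j|\le3}\min(v_i,\delta)$, and (10) implies

$$
|\nabla S|\le C,\qquad \sum_jw_j[S(t)]_j^2\le CX . \tag{12}
$$

*(iv) Comparison with the solution.* Put $U=\chi_2e^{iS/h}$. Since $\chi_2(1-\chi_1)=0$, the potential cancels exactly:

$$
ih\partial_tU+\tfrac12h^2\Delta U+VU=hF,\qquad F=e^{iS/h}\Big(i\nabla\chi_2\cdot\nabla S+\tfrac i2\chi_2\Delta S+\tfrac h2\Delta\chi_2\Big).
$$

We have $|F|\le C(|\Delta S|+1_\Omega)$ and $h|\nabla U|\le|\nabla S|+C1_\Omega$. By (12), both $\int w|F|^2$ and $h^2\int w|\nabla U|^2$ are at most $CX$.

The potential is real, so it drops out of the power balance for $b=u-U$:

$$
\frac d{dt}\int w|b|^2=h\int\nabla w\cdot\mathrm{Im}(\bar b\nabla b)-2\int w\,\mathrm{Im}(\bar bF)\le2\int w|b|^2+C(X+Y).
$$

Here we used $|\nabla w|\le w/L$ and $\nabla b=\nabla a-\nabla U$. Initially $|b|\le|u-e^{iS_0/h}|+1_\Omega$, so $\int w|b|^2\le CX$ on all of $[0,\tau]$. Finally, $|u-e^{iS/h}|\le|b|+1_\Omega$. Together with (12), this gives $M\le CX$.

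The constant does not depend on $\tau$. If $\tau$ is no larger than a fixed small number, the term $\tau M$ can be absorbed, and

$$
\sup_{[0,\tau]}D^2\le C\Big[D(0)^2+\int_0^\tau Y\,dt\Big].
$$

Iterating this inequality and using (9) proves (8).

With $L=\infty$, Eq. (8) bounds $\|a\|$ on every finite interval. Thus *every solution is global, whatever the size of the perturbation*. If $a(0)\in H^2$ and $d\le3$, the peak intensity also remains finite, by Sobolev embedding. Neither the sign nor the normalization of $R$ was used, so the implosion anticipated in Ref. [12] does not occur for the infinite-volume equation.

### C. The linear gain is attained

Choose $k$ at which $g_h$ is attained. The linearization of Eq. (6) has a solution $a_{\rm lin}=c\,e^{g_ht}\cos(k\cdot x)$ with a complex constant $c\ne0$. If $g_h=0$, take $k=0$ and $c=i$. For a real nonzero $\varphi\in C_c^\infty$ and $\theta>0$, put

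$$
\phi_\ell=\theta\,\ell^{-d/2}\varphi(x/\ell)\,a_{\rm lin}.
$$

For $\ell\ge1$ we have $\|\phi_\ell(0)\|_{H^1}\le C\theta$. As $\ell\to\infty$, uniformly on bounded intervals of $t$, we have $\|\phi_\ell\|_\infty\to0$ and $\|\phi_\ell\|^2\to c_0\theta^2e^{2g_ht}$, with $c_0>0$. Moreover, $\phi_\ell$ solves the linearized equation up to $O(1/\ell)$ in $L^2$.

Let $a$ be any solution of Eq. (6). Replacing $a$ by $a+\phi_\ell$ changes $R*|a|^2$ by $O(\|\phi_\ell\|_\infty)$ in $L^2$, and changes $V$ by $O(\|\phi_\ell\|_\infty)$ in $L^\infty$. Also $\|V\phi_\ell\|\le\|V\|\,\|\phi_\ell\|_\infty$. Hence $\|\mathcal N(a+\phi_\ell)-\mathcal N(a)\|\to0$.

By Gronwall's inequality, the solution $a_\ell$ with initial value $a(0)+\phi_\ell(0)$ equals $a+\phi_\ell+o(1)$ in $L^2$. Since $\phi_\ell$ tends weakly to zero,

$$
\|a_\ell(t)\|^2\to\|a(t)\|^2+c_0\theta^2e^{2g_ht}. \tag{13}
$$

Let $\mathcal U_m$ be the set of data for which $\|a(t)\|>e^{(g_h-1/m)t}$ at some $t>m$. It is open in $L^2$ and in $H^1$ by continuous dependence. It is dense by (13), if we choose first $\theta$ small, then $t$ large, and then $\ell$ large. On $\bigcap_m\mathcal U_m$ we have $\Gamma\ge g$, which proves (B).

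## III. Strongly nonlocal limit

For $\rho_0\sigma^2\ge1$ we have $h\le1$, so the constants in (8) depend only on $R$ and $d$. Taking $L=\infty$ and returning to the original variables gives (4).

Let $s=1$, and choose $k_*$ with $0<|k_*|\le1$ and $\widehat R(k_*)\ge1/2$. Then $g_h\ge|k_*|/2$ for all $h\le1$, while (8) gives $\Gamma\le B\sqrt{\rho_0}/(2\sigma)$. Hence $\Gamma\le C'g$ for every perturbation, which completes the proof of (A).

Combining this with (B), we find for generic perturbations

$$
\frac{|k_*|}{2}\,\frac{\sqrt{\rho_0}}{\sigma}\le g\le\Gamma\le\frac B2\,\frac{\sqrt{\rho_0}}{\sigma}. \tag{14}
$$

Thus *nonlocality slows the fully nonlinear instability in proportion to $1/\sigma$, and never stops it*.

The exponent is of the same order for $s=-1$ and large $\rho_0\sigma^2$, provided $\widehat R(k_*)<0$ for some $k_*$. Indeed, $g_h^2\ge k_*^2|\widehat R(k_*)|/2$ for small $h$.

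## IV. Exact exponent in two dimensions

We now fix $h$ and an $H^1$ solution with $d=2$. Constants may depend on both, but not on $t$ or on the parameters $L$ and $n$ used below. We count the large cells that the perturbation has reached, and show that their number grows no faster than linear theory allows.

### A. Energy bound

Define

$$
K=1+\|a\|^2+\|\nabla a\|^2+\sum_j\mu_j^4 .
$$

We claim that under either hypothesis in (C),

$$
K\le C(1+\|a\|^2). \tag{15}
$$

The conserved energy is $E=\frac12h^2\|\nabla a\|^2-\frac s2\int\eta\,R*\eta$.

Suppose first that $s=-1$, $R\ge0$ and $R(0)>0$. The positive and negative parts of $\eta$ satisfy $\eta_+\le2|a|+|a|^2$ and $\eta_-\le\min(1,2|a|)$. Hence $\int\eta_+\,R*\eta_-\le5\|a\|^2$. Subdividing each $Q_j$ into small squares on whose scale $R$ is bounded below, we obtain, with $c>0$,

$$
\int\eta\,R*\eta\ge c\sum_j\Big(\int_{Q_j}\eta_+\Big)^2-10\|a\|^2 .
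$$

Since $\mu_j^2\le\int_{Q_j}\eta_++2\mu_j$, energy conservation gives (15).

Suppose instead that the power per unit square is uniformly bounded. Then so are the $\mu_j$. Both $\sum_j\mu_j^4$ and $|\int\eta\,R*\eta|$ are at most $C\|a\|^2$, and (15) follows again.

If $G$ is a union of unit squares, then $\int_G|a|^2\le|G|^{1/2}K^{1/2}$. Inserting this into (15) gives

$$
K\le C\Big(1+|G|+\int_{\mathbb R^2\setminus G}|a|^2\Big). \tag{16}
$$

### B. The filling of a cell takes time

Fix an integer $n\ge2$ and a large integer $L$, and put $\epsilon=L^{-1/n}$. Group the unit squares into square cells $P$ of side $L$, with centers $x_P$. Let $w_P=e^{-|x-x_P|/L}$ and

$$
m_P=\int_P|a|^2,\qquad e_P=\int w_P|a|^2,\qquad A=\sum_P\min(m_P/\epsilon^2,1).
$$

Note that $m_P\le Ce_P$. We write $A^*(t)$ and $K^*(t)$ for the suprema of $A$ and $K$ over $[0,t]$, and set $A^*(t)=A(0)$ for $t<0$.

Given $t_0\ge0$, call a cell *heavy* if $m_P(t_0)>\epsilon^2$. Call it *remote* if its center is farther than $3L\ln L$ from the centers of all heavy cells. At most $C(\ln L)^2A(t_0)$ cells are not remote.

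We apply (8) from time $t_0$ with each weight $w_P$, and sum over the remote cells. The sum of these weights is at most $C$ everywhere, and at most $CL^{-2}$ on heavy cells. The cells that are not heavy carry a total $\sum m_P(t_0)\le\epsilon^2A(t_0)$. Furthermore, $\sum_{|j|>L}r_j\le C/L$, so Young's inequality gives

$$
\sum_jf_j^2\le CL^{-2}K . \tag{17}
$$

The sum of the terms $Y$ is therefore at most $CL^{-2}K$. After enlarging $B$ to absorb a factor $t_1-t_0$, we obtain

$$
\sum_{P\ \rm remote}\ \sup_{[t_0,t_1]}e_P\le Ce^{B(t_1-t_0)}\big[\epsilon^2A(t_0)+L^{-2}K^*(t_1)\big]. \tag{18}
$$

Put $t_L=B^{-1}\ln L$, and use (18) with $t_1=t$ and $t_0=\max(t-t_L,0)$. In (16), take $G$ to be the union of the cells that are not remote. This gives

$$
K(t)\le C\big[1+L^2(\ln L)^2A(t_0)+L^{-1}K^*(t)\big].
$$

We take the supremum over earlier times and absorb the last term for large $L$:

$$
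K^*(t)\le C\big[1+L^2(\ln L)^2A^*(t-t_L)\big]. \tag{19}
$$

The size of the perturbation is thus controlled by the number of cells reached *a long time $t_L$ earlier*. The dimension enters through the cell area $L^2$, which will cancel the factor $L^{-2}$ in (18).

### C. Growth away from the filaments

Now consider the shorter interval $[t_0,t_0+T]$, where $T=t_L/n$, so that $e^{BT}=1/\epsilon$. Set

$$
Z=A(t_0)+\epsilon^{-2}L^{-2}K^*(t_0+T).
$$

Call a remote cell *quiet* if $e_P\le\epsilon$ throughout the interval. The right side of (18) is $C\epsilon Z$, so at most $CZ$ remote cells fail to be quiet. In all, at most $C(\ln L)^2Z$ cells are not quiet.

Choose a smooth cutoff $0\le\xi\le1$ that vanishes on these cells and equals one on every cell not touching them, with $|\nabla\xi|\le C/L$ and $|\Delta\xi|\le C/L^2$. By Eq. (6), $\tilde a=\xi a$ solves the linearized equation with the source

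$$
H=h^2\nabla\xi\cdot\nabla a+\tfrac12h^2a\Delta\xi+2s\big[R*(\xi\,\mathrm{Re}\,a)-\xi R*\mathrm{Re}\,a\big]-V\tilde a-s\xi R*|a|^2 .
$$

The first three terms have norm at most $CL^{-1}K^{1/2}$, because $\int|x||R|\,dx<\infty$.

For the last two terms, let $Q_j$ lie in a quiet cell. Then $\mu_i^2\le C\epsilon$ whenever $|i-j|\le L$. On $Q_j$ we therefore have $|V|\le C\epsilon^{1/2}+f_j$ and $\|\tilde a\|_{L^2(Q_j)}\le C$. For $x\in Q_j$ we also have

$$
\big|\xi R*|a|^2\big|\le f_j+C\epsilon^{1/2}\sum_ir_{j-i}\,\xi(x)\mu_i,\qquad
\xi(x)\mu_i\le\|\tilde a\|_{L^2(Q_i)}+\frac{C(1+|i-j|)}{L}\mu_i .
$$

Summing over $j$, with Young's inequality and (17), yields

$$
\|H\|\le C\epsilon^{1/2}\|\tilde a\|+CL^{-1}K^{1/2}.
$$

We now use Duhamel's formula with the linear bound (7). For fixed $n$, $T^2\epsilon^{1/2}\to0$ as $L\to\infty$. The first term in the bound for $H$ can therefore be absorbed into $\sup_te^{-g_h(t-t_0)}\|\tilde a(t)\|$. Since $\xi$ vanishes on heavy cells, $\|\tilde a(t_0)\|^2\le\epsilon^2A(t_0)$. It follows that, for $t_0\le t\le t_0+T$,

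$$
\|\tilde a(t)\|^2\le C(\ln L)^4e^{2g_hT}\epsilon^2Z .
$$

The cells on which $\xi=1$ contribute at most $\|\tilde a\|^2/\epsilon^2$ to $A$. Each of the other cells contributes at most one. Thus, on the same interval,

$$
A(t)\le C(\ln L)^4e^{2g_hT}Z . \tag{20}
$$

Put $y_m=1+A^*(mT)$. Inserting (19) into $Z$ and using (20), we arrive at the delayed recursion

$$
y_{m+1}\le C(\ln L)^6e^{2g_hT}\big(y_m+e^{2BT}y_{m+1-n}\big),\qquad m\ge0 . \tag{21}
$$

Let $\beta>2g_h$. First choose $n$ so that $(n-1)\beta\ge2B$. Then choose $L$ large enough for the preceding estimates and for

$$
2C(\ln L)^6\le e^{(\beta-2g_h)T}=L^{(\beta-2g_h)/(nB)} .
$$

The bound $y_m\le y_0e^{\beta(m+n)T}$ holds for $-n\le m\le0$, and (21) extends it to all $m$ by induction. By (19), $K(t)\le C_\beta e^{\beta t}$. In the original variables, for every $g'>g$,

$$
\|a(z)\|_{H^1}\le C_{g'}\,e^{g'z}\qquad(z\ge0), \tag{22}
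$$

where $C_{g'}$ depends on the solution. Together with (B), this proves (C).

## V. Nonlocal response: examples

### A. Gaussian response

For $R=\pi^{-d/2}e^{-|x|^2}$ we have $\widehat R=e^{-k^2/4}$. In the focusing case $g_h\to2/\sqrt e$ as $h\to0$. By (14), the generic nonlinear exponent is of order $\sqrt{\rho_0}/\sigma$ in every dimension. For $d=2$, result (C) adds that a finite-energy perturbation could outgrow $g$ only by forming filaments of unbounded power.

### B. Flat-topped responses

The Rydberg profile $R\propto(1+|x|^6)^{-1}$ [4] and the super-Gaussians $R\propto\exp(-|x|^{2m})$, with integer $m\ge2$, satisfy (2) for $d=2$ and have $\Delta R(0)=0$. Their transforms must be negative somewhere. Otherwise $\int k^2\widehat R\,dk=-(2\pi)^2\Delta R(0)=0$ would contradict $\widehat R(0)=1$.

These profiles therefore give defocusing MI when

$$
\rho_0\sigma^2>\min_{\widehat R(k)<0}\frac{k^2}{4|\widehat R(k)|}.
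$$

Above this threshold, (C) shows that the generic nonlinear exponent is exactly the gain (3). At or below it, every finite-energy perturbation grows more slowly than any exponential. Thus *the linear threshold is also the exact threshold for sustained exponential growth of perturbations of any size*.

### C. Rectangular response

The one-dimensional rectangular profile of Ref. [5] does not satisfy (2), and some smoothness is really needed in (4). With $\widehat R=\sin k/k$, we have $\lambda^2=sk\sin k-h^2k^4/4$. For small $h$ its maximum is of order $h^{-2/3}$, so $g$ is of order $(\rho_0/\sigma)^{2/3}$. The linear gain alone then exceeds any fixed multiple of $\sqrt{\rho_0}/\sigma$ as $\rho_0\sigma^2\to\infty$.

## VI. Conclusions

We have extended the linear theory of MI in nonlocal Kerr media to localized perturbations of arbitrary amplitude and to unlimited propagation distance. A smooth response prevents collapse on an infinite background in every dimension. In strongly nonlocal focusing media, the generic nonlinear exponent and the linear gain agree up to a factor that depends only on the profile and the dimension. In two-dimensional defocusing media with a nonnegative response that is positive at the origin, they coincide.

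We have not determined whether $\Gamma\le g$ holds for all focusing solutions, or for $d\ge3$. In the first case the bound (15) is unavailable. In the second, the volume of a cell outweighs the factor $L^{-2}$ in (18). Profiles with jumps or cusps are also outside the present proofs.
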